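\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}
\def\aff{\operatorname{aff}}

\begin{document}
\title{Convex polytopes with no normal tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plane has no normal tiling by convex heptagons, even if the tiles vary in shape and do not meet edge-to-edge. We prove an analogue in every dimension $d\ge3$: there is a convex $d$-polytope whose convex combinatorial copies admit no normal tiling of $\R^d$, face-to-face or not. This answers Danzer's combinatorial tiling question in the negative for normal tilings. In particular, some combinatorial types contain no space-filler and admit no periodic tiling.

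The main tool is an alternating sum over a reflection group, which shows that a vertex with a large solid angle must meet either a vertex with a small solid angle or its own point reflection. In dimension three and in even dimensions we obtain explicit necessary conditions for a normal tiling to exist.
\end{abstract}

\maketitle

\section{Introduction}

The question of which convex bodies fill space goes back to Aristotle, and it is closely tied to Hilbert's eighteenth problem; see \cite{GS} for a survey. In the plane the first obstruction is combinatorial. A convex polygon with seven or more sides never tiles by congruent copies, and it does not help to vary the shapes of the tiles as long as their sizes stay within fixed bounds \cite{Niven}. In this paper we look for obstructions of the same kind in higher dimensions. All polytopes are convex.

\begin{defn}\label{defn:tiling}
A \emph{tiling} of $\R^d$ is a locally finite family of $d$-polytopes, called \emph{tiles}, that cover $\R^d$ and have pairwise disjoint interiors. It is a \emph{$P$-tiling} if every tile is combinatorially equivalent to the polytope $P$. It is \emph{normal} if there are $r,R>0$ such that every tile contains a ball of radius $r$ and lies in a ball of radius $R$.
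\end{defn}

A tiling is \emph{face-to-face} if any two tiles meet in a common face, possibly empty. We do \textbf{not} assume this.

In 1975 Danzer asked whether every $3$-polytope $P$ has a face-to-face $P$-tiling; see \cite{DGS,GMS}. Gr\"unbaum, Mani-Levitska and Shephard \cite{GMS} proved that this is so when $P$ is simplicial. Schulte found polytopes, such as the cuboctahedron, for which it fails \cite{Sch85}. He also proved that the obstruction disappears when the face-to-face condition is dropped: \emph{every} $3$-polytope $P$ has a $P$-tiling \cite{Sch84}. Both existence proofs use infinitely many shapes in general. Even for the icosahedron, Schulte's survey \cite{Sch10} records as open whether finitely many shapes can suffice. This leaves the version of Danzer's question that corresponds to the planar theorem.

\begin{ques}\label{ques:main}
Let $d\ge3$. Does every $d$-polytope $P$ have a normal $P$-tiling?
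\end{ques}

A negative answer must produce a combinatorial type that contains no \emph{space-filler}, that is, no polytope that tiles by congruent copies. As far as we know, no such type was known in any dimension $d\ge3$. The bounds of Delone \cite{Delone} and Tarasov \cite{Tarasov} on the number of facets need a tile-transitive symmetry group, and no bound is known for general space-fillers \cite{Sch10}. Metric obstructions, such as the Dehn invariant, concern one realization at a time. Our main result settles Question \ref{ques:main} in all dimensions.

\begin{thm}\label{thm:main}
For every $d\ge3$ there is a $d$-polytope $P$ with no normal $P$-tiling. If $d=3$ or $d$ is even, then $P$ can be chosen simplicial. If $d=3$, it can also be chosen simple.
\end{thm}

\begin{cor}\label{cor:main}
Let $P$ be as in Theorem \ref{thm:main}. No $P$-tiling is periodic, and none has only finitely many congruence classes of tiles. In particular, no realization of $P$ is a space-filler. Moreover, neither a cube nor a simplex can be dissected into finitely many realizations of $P$.
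\end{cor}

By \cite{GMS}, our simplicial $3$-polytopes do have face-to-face tilings. So they behave like the heptagon, which tiles the plane but only in a non-normal way.

The examples come from general inequalities. In even dimensions, Theorem \ref{thm:even} shows that a normal $P$-tiling can exist only if some realization of $P$ has at least a third of its vertices on one silhouette. For $d=2$ this is exactly the classical bound of six sides. In dimension three, Theorem \ref{thm:three} shows that if a normal $P$-tiling exists and $P$ has $m$ pairwise disjoint faces with an odd number of sides, then the graph of $P$ has a cycle of length at least $m/9$.

Comparing angle sums with projections is the method of Perles and Shephard \cite{PSangle,PSfacets}, who used it to show that certain polytopes cannot be the only facet type of a polytope. That method counts the cells around each face of a complex. It does not apply directly to our tilings, where one long edge of a tile can run along the edges of many other tiles, and where the space around a vertex can be filled by tiles that have no vertex there. We therefore need to know how vertices are forced to meet. The closest earlier result is the lonely vertex theorem of Frettl\"oh and Glazyrin \cite{FG}: no point is a vertex of exactly one tile. Proposition \ref{prop:two} adds the information that we need about points that are vertices of exactly two tiles. Its exceptional case, a pair of opposite cones, occurs only in odd dimensions. We control it by a parity argument when $d=3$, and by the tangency theorem of Pach, Suk and Treml \cite{PST} when $d\ge5$.

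\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on solid angles, silhouettes and growth. In Section \ref{sec:vertices} we study how vertices meet, which is enough for even dimensions. Section \ref{sec:polygons} contains the two arguments for odd dimensions. In Section \ref{sec:construct} we build the polytopes, prove Theorem \ref{thm:main} and give explicit examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and solid angles}
We follow \cite{Ziegler} for standard facts on polytopes. A \emph{realization} of a $d$-polytope $P$ is a polytope in $\R^d$ that is combinatorially equivalent to $P$. We write $f_0(P)$ for the number of vertices. A \emph{ridge} is a face of dimension $d-2$. The \emph{figure} of a face $G$ of $P$ is the polytope $P/G$ whose face lattice is the interval $[G,P]$.

For a point $x$ of a polytope $A$, the \emph{tangent cone} $T_xA$ is the cone generated by $A-x$. It is \emph{pointed}, meaning that it contains no line, if and only if $x$ is a vertex. If $A$ is full-dimensional, the \emph{solid angle} $\omega(x,A)$ is the fraction of the unit sphere that lies in $T_xA$. The tangent cone is cut out by the facets through $x$, so
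\begin{equation}\label{eq:monotone}
\omega(x,A)\ge\omega(v,A)\quad\text{for every vertex $v$ of the smallest face of $A$ containing $x$.}
\end{equation}

\begin{defn}
A vertex $v$ of $A$ is \emph{blunt} if $\omega(v,A)>1/3$, and \emph{sharp} otherwise.
\end{defn}

\subsection{Silhouettes}
Let $A\subset\R^d$ be a $d$-polytope. A direction $u$ is \emph{generic} for $A$ if it is parallel to no facet. In that case each facet $F$ has a \emph{sign}, namely the sign of $\langle n_F,u\rangle$, where $n_F$ is its outer normal.

\begin{defn}
A face of $A$ is \emph{on the silhouette} in the generic direction $u$ if it lies in facets of both signs. We denote by $s(P)$ the largest number of vertices on a silhouette, and by $\rho(P)$ the largest number of ridges on a silhouette. Both maxima are taken over all realizations of $P$ and all generic directions.
\end{defn}

Thus $s(P)$ and $\rho(P)$ depend only on the combinatorial type. A vertex $v$ is on the silhouette if and only if the line $v+\R u$ misses the interior of $A$. Every such vertex lies in a ridge on the silhouette, because the facets through $v$ are connected by the ridges through $v$.

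\begin{ex}\label{ex:silhouette}
Every polygon has $s(P)=2$. If $d=3$, the vertices and edges on a silhouette form a cycle, which projects along $u$ bijectively onto the boundary of the image of $A$. Hence $s(P)=\rho(P)$, and this number is at most the length of a longest cycle in the graph of $P$.
\end{ex}

The next lemma is the vertex case of the relation between angles and projections in \cite{PSangle}.

\begin{lem}\label{lem:sharp}
Every realization $A$ of $P$ satisfies
\[
\sum_{v}\bigl(1-2\omega(v,A)\bigr)\le s(P),
\]
where $v$ runs over the vertices of $A$. Hence $A$ has at most $3s(P)$ sharp vertices.
\end{lem}

\begin{proof}
Choose $u$ uniformly on the unit sphere. A vertex $v$ is off the silhouette if and only if $u$ or $-u$ lies in the interior of $T_vA$. These two events are disjoint, so $v$ is on the silhouette with probability $1-2\omega(v,A)$. The sum is therefore the expected number of vertices on the silhouette. All its terms are nonnegative, and a sharp vertex contributes at least $1/3$.
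\end{proof}

\subsection{Growth of tilings}
For a finite set $\cS$ of tiles in a tiling, let $\cS^+$ be the set of tiles that meet some member of $\cS$. It is finite and contains $\cS$.

\begin{defn}
A polytope $P$ is \emph{$\lambda$-expanding} if $|\cS^+|\ge\lambda|\cS|$ for every $P$-tiling and every finite set $\cS$ of its tiles.
\end{defn}

\begin{lem}\label{lem:growth}
If $P$ is $\lambda$-expanding for some $\lambda>1$, then there is no normal $P$-tiling.
\end{lem}

\begin{proof}
Let $\cS_0$ consist of one tile, and put $\cS_{n+1}=\cS_n^+$. Then $|\cS_n|\ge\lambda^n$. If the tiling is normal, all tiles of $\cS_n$ lie in a ball of radius $2R(n+1)$. Comparing volumes gives $|\cS_n|\le(2R(n+1)/r)^d$, a contradiction for large $n$.
\end{proof}

\section{Cancelling vertices}\label{sec:vertices}

In this section we show that the tangent cones at the vertices of a tiling have to cancel one another, and we draw the first consequences.

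\subsection{An alternating sum}
Let $b=(b_1,\dots,b_d)$ be an ordered basis of $\R^d$. The reflections that change the sign of one basis vector generate the group $\{\pm1\}^d$. We consider the orbit
\[
p_\eps(t)=\eps_1b_1+\eps_2t\,b_2+\dots+\eps_dt^{d-1}b_d,\qquad \eps\in\{\pm1\}^d.
\]
Every nonzero linear functional has a constant nonzero sign on $p_\eps(t)$ for all small $t>0$. So if $C$ is a $d$-dimensional polyhedral cone, then either $p_\eps(t)$ is in the interior of $C$ for all small $t>0$, or it is outside $C$ for all small $t>0$. We write $\mathbf 1_C$ for the indicator function of $C$.

\begin{defn}
For a $d$-dimensional polyhedral cone $C$, we define
\[
\varphi_b(C)=\lim_{t\to0^+}\ \sum_{\eps\in\{\pm1\}^d}\eps_1\cdots\eps_d\;\mathbf 1_C\bigl(p_\eps(t)\bigr).
\]
We say that $b$ is \emph{adapted} to $C$ if $C$ has faces $\{0\}=F_0\subset F_1\subset\dots\subset F_d=C$ such that $F_j$ has the same linear span as $b_1,\dots,b_j$ for every $j$.
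\end{defn}

These functionals are a local form of Hadwiger's flag invariants from the theory of dissections \cite{Hadwiger}. A cone has an adapted basis if and only if it is pointed.

\begin{lem}\label{lem:phi}
The following statements hold.
\begin{enumerate}
\item\label{itm:add} If the cones $C_1,\dots,C_n$ cover $\R^d$ and have disjoint interiors, then $\sum_i\varphi_b(C_i)=0$.
\item\label{itm:neg} $\varphi_b(-C)=(-1)^d\varphi_b(C)$.
\item\label{itm:flag} $\varphi_b(C)=\pm1$ if $b$ is adapted to $C$, and $\varphi_b(C)=0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For small $t$ each $p_\eps(t)$ lies in exactly one $C_i$, and $\sum_\eps\eps_1\cdots\eps_d=0$. This proves \eqref{itm:add}. Part \eqref{itm:neg} follows from $p_{-\eps}(t)=-p_\eps(t)$.

We prove \eqref{itm:flag} by induction on $d$. For $d=1$, a half-line gives $\pm1$ and the whole line gives $0$. Let $d\ge2$, and let $\bar C$ and $\bar b$ be the images of $C$ and $(b_2,\dots,b_d)$ in $\R^d/\R b_1$. If $\eps_1b_1\notin C$, then $p_\eps(t)\notin C$ for small $t$. If $\eps_1b_1\in C$, then $C$ coincides with $C+\R b_1$ near that point. Therefore
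\[
\varphi_b(C)=\bigl(\mathbf 1_C(b_1)-\mathbf 1_C(-b_1)\bigr)\,\varphi_{\bar b}(\bar C).
\]
By induction, this is $\pm1$ if $C$ contains exactly one of $\pm b_1$ and $\bar b$ is adapted to $\bar C$, and it is $0$ otherwise.

Both conditions hold when $b$ is adapted to $C$. Conversely, suppose that they hold, and let $y$ be the one of $\pm b_1$ that lies in $C$. The largest linear subspace of $C+\R y$ is the span of the smallest face of $C$ containing $y$. Since $\bar C$ is pointed, this face spans $\R y$. Since $-y\notin C$, it is a ray, and so $\{0\}$ is a face of $C$. The faces of $\bar C$ are the images of the faces of $C$ containing this ray. Hence $b$ is adapted to $C$.
\end{proof}

The first assertion below is the theorem of Frettl\"oh and Glazyrin \cite{FG}, who also considered points that are vertices of exactly two tiles.

\begin{prop}\label{prop:two}
Let $x$ be a vertex of some tile in a tiling of $\R^d$, and let $A_1,\dots,A_n$ be all the tiles that have $x$ as a vertex. Then $n\ge2$. If $n=2$, then at least one of the following holds:
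\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega(x,A_1)+\omega(x,A_2)\le1/2$;
\item $T_xA_2=-T_xA_1$, and $d$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
The tangent cones at $x$ of all tiles containing $x$ cover $\R^d$ and have disjoint interiors. The pointed ones are the cones $C_i=T_xA_i$. By Lemma \ref{lem:phi},
\begin{equation}\label{eq:cancel}
\varphi_b(C_1)+\dots+\varphi_b(C_n)=0\quad\text{for every ordered basis $b$.}
\end{equation}
Taking $b$ adapted to $C_1$ shows that $n\ge2$.

Let $n=2$. By \eqref{eq:cancel}, the cones $C_1$ and $C_2$ have the same adapted bases. Every facet belongs to a complete flag of faces, so they have the same facet hyperplanes. If both cones lie on the same side of one of these hyperplanes, then (a) holds. Otherwise they lie on opposite sides of each of them, so $C_2=-C_1$. Then \eqref{eq:cancel} reads $(1+(-1)^d)\varphi_b(C_1)=0$ for all $b$, and $d$ is odd.
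\end{proof}

\subsection{Even dimensions}
In even dimensions case (b) does not occur, and we already obtain an obstruction.

\begin{thm}\label{thm:even}
Let $d$ be even. If a $d$-polytope $P$ has a normal $P$-tiling, then $f_0(P)\le3s(P)$.
\end{thm}

\begin{proof}
In the notation of Proposition \ref{prop:two} we have $\sum_i\omega(x,A_i)\le n/3$. Indeed, the sum is at most $1/2$ if $n=2$, and it is at most $1$ if $n\ge3$. Let $\cS$ be a finite set of tiles, and add these inequalities over all points $x$ that are vertices of a member of $\cS$. Every tile involved belongs to $\cS^+$. With Lemma \ref{lem:sharp} we get
\[
\frac{f_0(P)-s(P)}2\,|\cS|\ \le\ \sum_{A\in\cS}\sum_{v}\omega(v,A)\ \le\ \frac{f_0(P)}3\,|\cS^+|.
\]
If $f_0(P)>3s(P)$, then $P$ is $\lambda$-expanding for some $\lambda>1$, and Lemma \ref{lem:growth} applies.
\end{proof}

\subsection{Clean faces}
We return to an arbitrary dimension and fix a tiling.

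\begin{defn}
A point of $\R^d$ is a \emph{sharp point} if it is a sharp vertex of some tile. A nonempty face of a tile is \emph{clean} if it contains no sharp point.
\end{defn}

\begin{lem}\label{lem:clean}
Let $G$ be a clean face of a tile $A$. Then $d$ is odd, and the following hold.
\begin{enumerate}
\item\label{itm:partner} Each vertex $v$ of $G$ is a vertex of exactly one other tile $A_v$, and $T_vA_v=-T_vA$.
\item\label{itm:novertex} No other point of $G$ is a vertex of a tile.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in G$ be a vertex of some tile. It is a blunt vertex of every tile of which it is a vertex. The solid angles at $x$ add up to $1$, so there are at most two such tiles. By Proposition \ref{prop:two} there are exactly two, and case (b) holds. Applied to the vertices of $G$, this shows that $d$ is odd and proves \eqref{itm:partner}.

If $x$ is not a vertex of $G$, then $A$ is not one of these two tiles. But all vertices of $G$ are blunt in $A$, so $\omega(x,A)>1/3$ by \eqref{eq:monotone}. Three solid angles at $x$ would exceed $1/3$, which is impossible.
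\end{proof}

The next lemma says that small silhouettes and slow growth force many clean faces.

\begin{lem}\label{lem:count}
Let $\cS$ be a finite set of tiles in a $P$-tiling. In each tile of $\cS$ choose $m$ pairwise disjoint nonempty faces. Then at least
\[
m|\cS|-9s(P)|\cS^+|
\]
of the chosen faces are clean, where faces chosen in different tiles are counted separately.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sharp} and disjointness, at most $3s(P)|\cS|$ chosen faces contain a sharp vertex of their own tile. Consider the remaining chosen faces. By \eqref{eq:monotone}, at every point of such a face the solid angle of its tile exceeds $1/3$. So any given point lies in such faces of at most two tiles, and in at most one face for each tile.

Every sharp point in a tile of $\cS$ is a sharp vertex of a member of $\cS^+$. There are at most $3s(P)|\cS^+|$ such points. Hence at most $3s(P)|\cS|+6s(P)|\cS^+|\le9s(P)|\cS^+|$ chosen faces are not clean.
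\end{proof}

\section{Surrounding polygons}\label{sec:polygons}

In odd dimensions Proposition \ref{prop:two} does not exclude clean vertices. We therefore turn to two-dimensional faces.

\subsection{Dimension three}
A polygon is \emph{odd} if it has an odd number of sides. The following is the main result of this subsection.

\begin{thm}\label{thm:three}
A $3$-polytope $P$ with $m$ pairwise disjoint odd facets is $\lambda$-expanding for $\lambda=m/(9s(P))$. Hence, if there is a normal $P$-tiling, then the graph of $P$ has a cycle of length at least $m/9$.
\end{thm}

We need a parity lemma.

\begin{lem}\label{lem:parity}
In a tiling of $\R^3$, every clean facet of a tile has an even number of sides.
\end{lem}

\begin{proof}
Let $F$ be a clean facet of a tile $A$, and let $H$ be its plane. We call the side of $H$ containing $A$ the upper side. Let $\cU$ be the family of facets in $H$ of tiles that lie on the upper side, and let $\cL$ be the corresponding family for the lower side. Each family consists of polygons with disjoint relative interiors.

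The two families have the same union. Indeed, let $x$ be a relative interior point of a member of $\cU$ that lies on no edge of any tile. The corresponding tile fills the upper side near $x$. So any other tile containing $x$ lies on the lower side and meets $H$ in a face, which must be a facet by the choice of $x$. Such a tile exists by local finiteness. These points $x$ are dense in the union of $\cU$, and the union of $\cL$ is closed. This gives one inclusion, and the other is symmetric.

Let $v$ be a vertex of $F$, and put $C=T_vF$, a planar angle smaller than $\pi$. By Lemma \ref{lem:clean}, the only polygons of the two families with a vertex at $v$ are $F\in\cU$ and a facet of $A_v$. The latter belongs to $\cL$ and has tangent cone $-C$. Every other polygon through $v$ has a half-plane or a plane as its tangent cone. Since interiors are disjoint, each family contributes no plane and at most one half-plane. The two families cover the same set near $v$, so both half-planes are present. Calling them $U$ and $L$, we have
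\begin{equation}\label{eq:wall}
C\cup U=(-C)\cup L.
\end{equation}
In particular $C\subset L$.

We claim that the boundary line of $L$ contains one of the two rays of $C$. If not, then the points just outside $C$ near either ray lie in $L$, and hence in $U$ by \eqref{eq:wall}. The closed convex set $U$ then contains both rays, and so contains $C$. This is impossible, because $C$ and $U$ have disjoint interiors. The claim follows.

Thus there is a unique polygon $L_v\in\cL$ that has $v$ in the relative interior of an edge. That edge, say $g_v$, is collinear with exactly one of the two edges of $F$ at $v$. We denote this edge of $F$ by $e(v)$, and its other endpoint by $w$.

By Lemma \ref{lem:clean}\eqref{itm:novertex}, the edge $g_v$ does not end in the relative interior of $e(v)$. It does not end at $w$ either. Otherwise $L_v$ would be the facet of $A_w$ in $H$, and the nonzero vector $v-w$ would lie in both $T_wF$ and $T_wL_v=-T_wF$. So $w$ is in the relative interior of $g_v$. Hence $L_w=L_v$ and $e(w)=e(v)$. The edges $e(v)$ therefore form a perfect matching of the vertices of $F$.
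\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Apply Lemma \ref{lem:count} to $m$ disjoint odd facets of each tile. None is clean, by Lemma \ref{lem:parity}, so $m|\cS|\le9s(P)|\cS^+|$. The second assertion follows from Lemma \ref{lem:growth} and Example \ref{ex:silhouette}.
\end{proof}

\subsection{Marked polygons}
Now let $d\ge5$. The figure of a $2$-face has dimension $d-3\ge2$, so different $2$-faces can have combinatorially different figures. We use this to control which faces meet at a pair of opposite cones.

\begin{defn}
A $2$-face of a $d$-polytope is \emph{marked} if its figure is combinatorially equivalent to the $(d-3)$-cube.
\end{defn}

We use the following result on compact convex subsets of the plane with nonempty interior, which we call convex bodies.

\begin{thm}[Pach, Suk and Treml \cite{PST}]\label{thm:PST}
There is an absolute constant $\tau$ with the following property. If a family of $n$ convex bodies in the plane is the union of two subfamilies, each consisting of pairwise disjoint sets, then at most $\tau n$ pairs of its members meet in exactly one point.
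\end{thm}

Ackerman \cite{Ackerman} determined the best constant, but we do not need its value.

\begin{thm}\label{thm:marked}
Let $P$ be a $d$-polytope, $d\ge5$, with at most $M$ marked faces. Suppose that $m\ge1$ of them are pairwise disjoint $q$-gons. Then $P$ is $\lambda$-expanding, where
\[
\frac1\lambda=\frac{9s(P)}m+\frac{2(\tau+2)M}{qm}.
\]
\end{thm}

\begin{proof}
Let $\cS$ be a finite set of tiles in a $P$-tiling. We define a graph whose nodes are the pairs $(A,G)$, where $A\in\cS^+$ and $G$ is a marked face of $A$. Two nodes $(A,G)$ and $(A',G')$ are adjacent if $G$ and $G'$ have a common vertex $v$, blunt in both tiles, such that
\[
T_vA'=-T_vA\qquad\text{and}\qquad T_vG'=-T_vG.
\]
We call $v$ a \emph{contact point} of both nodes. Here $A\cap A'=\{v\}$, because $T_vA$ is pointed. Also, $(A,G)$ and $v$ determine $(A',G')$. So the degree of a node equals the number of its contact points. Let $N\le M|\cS^+|$ be the number of nodes and $E$ the number of edges.

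Suppose that $A\in\cS$ and that $G$ is a clean marked $q$-gon of $A$. For each vertex $v$ of $G$, Lemma \ref{lem:clean} gives a tile $A_v\in\cS^+$ with the opposite tangent cone. It has a $2$-face $G'$ with $T_vG'=-T_vG$. The figure of a face through $v$ can be read from the tangent cone at $v$, so $G'$ is marked. Thus $(A,G)$ has degree $q$, and Lemma \ref{lem:count} gives
\begin{equation}\label{eq:lower}
2E\ge q\bigl(m|\cS|-9s(P)|\cS^+|\bigr).
\end{equation}

Next we bound $E$ from above. At most $2N$ edges are incident to a node of degree at most two. For any other node $(A,G)$, define its \emph{core} to be the convex hull of its contact points. This is a two-dimensional polygon contained in $G$. If $x$ is in the core, the smallest face of $A$ containing $x$ contains a contact point. Hence $\omega(x,A)>1/3$ by \eqref{eq:monotone}.

To a node $(A,G)$ we assign the plane $\Pi=\aff G$ and the tangent cone $W$ of $A$ at a relative interior point of $G$. For every vertex $v$ of $G$ we have $W=T_vA+(\Pi-v)$. So adjacent nodes have the same plane and opposite cones. Note that $W\ne-W$. We sort the nodes into classes according to $\Pi$ and the unordered pair $\{W,-W\}$, and we split each class into two colors according to $W$. Every edge joins nodes of the same class and of different colors.

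Two cores of the same class and color are disjoint. Indeed, suppose that $x$ lies in the cores of two such nodes $(A,G)$ and $(A',G')$. Then $A\ne A'$, since $G=A\cap\Pi$ and $G'=A'\cap\Pi$. Both tiles lie in $x+W$, which is contained in a half-space with $x$ on its boundary. So $\omega(x,A)+\omega(x,A')\le1/2$, although both terms exceed $1/3$.

The cores of adjacent nodes meet in exactly one point. Applying Theorem \ref{thm:PST} to the cores of each class, we obtain
\[
E\le2N+\tau N\le(\tau+2)M|\cS^+|.
\]
Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

\section{Constructing expanding polytopes}\label{sec:construct}

It remains to find polytopes that have many disjoint faces of a prescribed kind, but small silhouettes in \emph{every} realization. In this section $d\ge3$.

\subsection{Capping a simplicial polytope}
A \emph{cap} is a $d$-polytope $\Gamma$ with a distinguished facet, its \emph{base}, which is a simplex. The vertices outside the base are its \emph{new vertices}. A suitable projective image of $\Gamma$ can be glued along its base to any simplex facet of another $d$-polytope, so that the union is convex and all proper faces of both polytopes, except the glued facet, remain faces. This is the connected sum; see \cite[Section 3.2]{RG}.

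\begin{construct}
For a simplicial $d$-polytope $K$ and a cap $\Gamma$, let $K[\Gamma]$ be a polytope obtained by gluing a copy of $\Gamma$ to every facet of $K$, with any identifications of the bases. Let $\Delta$ be the $d$-simplex, and define
\[
K_0=\Delta,\qquad K_{k+1}=K_k[\Delta].
\]
Then $K_k$ is simplicial and has $m_k=(d+1)d^k$ facets.
\end{construct}

The polytopes $K_k$ are the iterated Kleetopes that Moon and Moser \cite{MM} used to construct polytopes without long paths. We need a similar estimate for silhouettes.

\begin{prop}\label{prop:cap}
Let $K$ be a simplicial $d$-polytope, and let $\Gamma$ be a cap with $g$ new vertices. Then:
\begin{enumerate}
\item\label{itm:cap} $s(K[\Gamma])\le s(K)+2g\rho(K)$;
\item\label{itm:stack} $\rho(K[\Delta])\le(d-1)\rho(K)$ and $s(K[\Delta])\le f_0(K)+\rho(K)$.
\end{enumerate}
\end{prop}

We first check the standard fact that every realization of $K[\Gamma]$ splits along the glued facets.

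\begin{lem}\label{lem:split}
Let $A$ be a realization of $K[\Gamma]$. The vertices of $A$ that come from $K$ span a realization $K'$ of $K$. The relative interior of each facet $F$ of $K'$ lies in the interior of $A$. Moreover, let $h_F\le0$ be the inequality of $K'$ that defines $F$. Then each new vertex $v$ of the cap at $F$ satisfies $h_F(v)>0$, and $h_G(v)<0$ for all other facets $G$ of $K'$.
\end{lem}

\begin{proof}
Take a facet of $K$, and let $F$ be the convex hull of the corresponding $d$ vertices of $A$. Any $d-1$ of them span a ridge of $A$ that does not contain the last one. So $F$ is a $(d-1)$-simplex. Let $H_F$ be its hyperplane. The $d$ ridges are facets of $A\cap H_F$, which forces $A\cap H_F=F$. Since $F$ is not a facet of $A$, the hyperplane meets the interior of $A$. Hence the relative interior of $F$ lies in the interior of $A$.

The set $\partial A\setminus\partial F$ has two components, one on each side of $H_F$. The facets of the cap at $F$ meet the other facets of $A$ only in $\partial F$, so they cover exactly one of these components. Choose an affine function $h_F$ that vanishes on $H_F$ and is positive on that component. It is positive at the new vertices of the cap at $F$, and negative at all other vertices of $A$ outside $F$.

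Let $K'$ be the set of points of $A$ at which every $h_F$ is nonpositive. It is a $d$-polytope that has each $F$ as a facet. It has no other facets, because every facet of $A$ belongs to a cap and so meets $K'$ in dimension at most $d-2$. Thus $K'$ realizes $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Let $A$ and $K'$ be as in Lemma \ref{lem:split}, and let $u$ be generic for $A$. A small change of $u$ preserves the silhouette of $A$, so we may assume that $u$ is also generic for $K'$.

\eqref{itm:cap} A vertex of $K'$ on the silhouette of $A$ is on the silhouette of $K'$, since $K'\subset A$. At most $2\rho(K)$ facets of $K'$ contain a ridge on the silhouette of $K'$. Let $F$ be any other facet, and let $v$ be a new vertex of its cap. It suffices to show that $v$ is off the silhouette of $A$.

The facet $F$ and its $d$ neighbors all have the same sign. Replacing $u$ by $-u$ if necessary, we may assume that their defining functions decrease in direction $u$. Starting from $v$ and moving in direction $u$, we reach a point at which $h_F=0$ and $h_G<0$ for all neighbors $G$. This point is in the relative interior of $F$, hence in the interior of $A$, as required.

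\eqref{itm:stack} Now $\Gamma=\Delta$. Let $v_F$ be the new vertex at $F$. The facets of $A$ are the simplices $F_R=\conv(R\cup\{v_F\})$, where $R\subset F$ is a ridge of $K'$. Let $R=F\cap G$ be such a ridge. By Lemma \ref{lem:split}, there are $t_F,t_G>0$ such that $h_F+t_Fh_G$ vanishes at $v_F$ and $h_F+t_Gh_G$ vanishes at $v_G$. These two functions define the facets $F_R$ and $G_R$ of $A$. The second is negative at $v_F$, and $h_G(v_F)<0$, so $t_F<t_G$. It follows that along the sequence
\[
F,\quad F_R,\quad G_R,\quad G
\]
the sign changes exactly once if $R$ is on the silhouette of $K'$, and does not change otherwise.

Let $j_F$ be the number of ridges $R\subset F$ for which $F_R$ and $F$ have different signs. Let $a$ be the number of ridges of $K'$ that are on the silhouette of $A$. Counting the sign changes gives
\[
a+\sum_Fj_F\le\rho(K).
\]
Any two of the $d$ facets through $v_F$ share a ridge. So the number of ridges on the silhouette of $A$ is
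\[
a+\sum_Fj_F(d-j_F)\le(d-1)\rho(K).
\]
Finally, $v_F$ can be on the silhouette only if $j_F\ge1$, so at most $\rho(K)$ new vertices are on it.
\end{proof}

\begin{cor}\label{cor:limit}
For every cap $\Gamma$ we have $s(K_k[\Gamma])/m_k\to0$ as $k\to\infty$.
\end{cor}

\begin{proof}
A ridge of $K_k$ has $d-1$ vertices, so $s(K_k)\le(d-1)\rho(K_k)$. Proposition \ref{prop:cap} now gives
\[
s(K_k[\Gamma])\le(d-1+2g)\binom{d+1}2(d-1)^k,
\]
whereas $m_k=(d+1)d^k$.
\end{proof}

\subsection{Choosing the cap}
A face of $\Gamma$ that is disjoint from the base gives $m_k$ pairwise disjoint faces of $K_k[\Gamma]$. In even dimensions we only need a vertex, and in dimension three a triangle. The following lemma provides the caps for the other dimensions.

\begin{lem}\label{lem:gadget}
For each $d\ge5$ there is a number $\beta$ with the following property. For every $q\ge5$ there is a cap $\Gamma_q$ such that, for all $k$, the polytope $K_k[\Gamma_q]$ has at most $\beta m_k$ marked faces, and $m_k$ of them are pairwise disjoint $q$-gons.
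\end{lem}

\begin{proof}
Let $Z$ be a $q$-gon, let $Q$ be a $(d-3)$-cube, and let $J=Z*Q$ be their join, a $d$-polytope. Its faces are the joins $Z'*Q'$ of faces of $Z$ and $Q$, and the figure of such a face is $(Z/Z')*(Q/Q')$. Thus $Z$ is marked. We claim that no other $2$-face of $J$ is marked. If $Z'\ne Z$ and $Q'\ne Q$, the figure is a join of two nonempty polytopes and has dimension at least two. Its graph contains a triangle, so it is not a cube. The only remaining case is the face $Q$ when $d=5$. Its figure is $Z$, which is not a square.

We now create a base. Let $e$ be an edge of $Z$, and consider the facet $E_0=e*Q$. Choose a complete flag of faces $E_0\supset G_1\supset\dots\supset G_d=\emptyset$. For $i=1,\dots,d$, add a vertex $w_i$ just beyond the facet $E_{i-1}$ and beneath all other facets, and put
\[
E_i=\conv(G_i\cup\{w_1,\dots,w_i\}).
\]
Step $i$ replaces $E_{i-1}$ by the pyramids with apex $w_i$ over its proper faces, and $E_i$ is one of the new facets. Let $\Gamma_q$ be the final polytope. Its base is the simplex $E_d$, which is disjoint from $Z$.

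Let $X$ consist of the vertices of $E_0$ and of $w_1,\dots,w_d$. Then $|X|=2^{d-3}+d+2$ does not depend on $q$. A proper face of $\Gamma_q$ with a vertex outside $X$ is a face of $J$ and lies in no $E_i$. Its figure is therefore unchanged by the $d$ steps, and also by gluing along $E_d$. This applies in particular to $Z$.

Every $2$-face of $K_k[\Gamma_q]$ belongs to one of the $m_k$ caps. If it is marked, then either it is the copy of $Z$ in that cap, or all its vertices are in the copy of $X$. A $2$-face is determined by any three of its vertices, so we may take $\beta=1+\binom{|X|}3$.
\end{proof}

We can now prove a quantitative form of the main theorem.

\begin{thm}\label{thm:expanding}
For every $d\ge3$ and every $\lambda>1$ there is a $\lambda$-expanding $d$-polytope. It can be chosen simplicial if $d=3$ or $d$ is even, and simple if $d=3$.
\end{thm}

\begin{proof}
Suppose that $d$ is even, and let $P=K_k[\Delta]$. By Lemma \ref{lem:clean}, no vertex of a tile is clean. Lemma \ref{lem:count}, applied to the $m_k$ new vertices, gives $m_k|\cS|\le9s(P)|\cS^+|$. By Corollary \ref{cor:limit}, the simplicial polytope $P$ is $\lambda$-expanding for large $k$.

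Suppose that $d=3$, and let $P=K_k[\Gamma]$ with $\Gamma$ an octahedron. The facets opposite the bases are $m_k$ disjoint triangles. By Theorem \ref{thm:three} and Corollary \ref{cor:limit}, the simplicial polytope $P$ is $\lambda$-expanding for large $k$.

Suppose that $d\ge5$ is odd. Choose $q\ge5$ with $2(\tau+2)\beta/q\le1/(2\lambda)$. Then choose $k$ so that $P=K_k[\Gamma_q]$ satisfies $9s(P)/m_k\le1/(2\lambda)$. By Lemma \ref{lem:gadget} and Theorem \ref{thm:marked}, $P$ is $\lambda$-expanding.

Finally, Gr\"unbaum and Motzkin \cite{GM} constructed simple $3$-polytopes with $n$ vertices, for arbitrarily large $n$, in which every path has $o(n)$ vertices. Truncate all vertices of such a polytope. The result $P$ is simple and has $n$ disjoint triangles. Only three edges leave each of these triangles. So a cycle in $P$ is either one of the triangles, or contracts to a cycle of the original polytope with at least a third as many vertices. Hence $s(P)=o(n)$, and Theorem \ref{thm:three} applies.
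\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
The theorem follows from Theorem \ref{thm:expanding} and Lemma \ref{lem:growth}. A tiling with finitely many congruence classes of tiles is normal. A periodic tiling, that is, one invariant under a lattice of rank $d$, has finitely many classes by local finiteness. A dissection of a cube extends to a periodic tiling by translations.

A dissection of a simplex can be mapped affinely to a dissection of the simplex given by $0\le x_1\le\dots\le x_d\le1$. This is a fundamental chamber of an affine reflection group. The images of the pieces under that group form a tiling with finitely many congruence classes.
\end{proof}

\subsection{Examples and questions}
We finish with explicit polytopes in the two lowest dimensions. We have not tried to minimize them.

\begin{ex}
Let $d=3$ and $P=K_{11}[\Gamma]$, where $\Gamma$ is an octahedron. A cycle in the tetrahedron has at most four edges. So Example \ref{ex:silhouette} and Proposition \ref{prop:cap} give $s(K_{11})=\rho(K_{11})\le2^{13}$ and $s(P)\le7\cdot2^{13}$. The polytope has $4\cdot3^{11}=708588$ disjoint triangles, while $9s(P)\le516096$. By Theorem \ref{thm:three} there is no normal $P$-tiling. This polytope has $14\cdot3^{11}+2=2480060$ vertices.
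\end{ex}

\begin{ex}
Let $K$ be the cyclic $4$-polytope with $18$ vertices, which has $135$ facets, and let $P=K[\Delta]$. In any realization of $K$, the ridges on a silhouette project onto distinct facets of a $3$-polytope with at most $18$ vertices. Hence $\rho(K)\le2\cdot18-4=32$, and $s(P)\le50$ by Proposition \ref{prop:cap}. Since $f_0(P)=153>150$, Theorem \ref{thm:even} shows that there is no normal $P$-tiling of $\R^4$.
\end{ex}

\begin{rem}
Our results do not bound the number of facets of a space-filler, and they do not decide the case of the icosahedron. For $d\ge4$ they also do not decide whether every $d$-polytope $P$ has some $P$-tiling, normal or not.
\end{rem}

In even dimensions a small silhouette is an obstruction by itself, while in odd dimensions we also used the $2$-faces. This leads to the following question.

\begin{ques}
Let $d\ge3$ be odd. Is there a constant $c_d$ such that $f_0(P)\le c_d\,s(P)$ for every $d$-polytope $P$ that has a normal $P$-tiling?
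\end{ques}

\begin{thebibliography}{99}

\bibitem{Ackerman}
E.~Ackerman.
\newblock The maximum number of tangencies among convex regions with a triangle-free intersection graph.
\newblock In {\em Thirty Essays on Geometric Graph Theory}, pages 19--30. Springer, 2013.

\bibitem{DGS}
L.~Danzer, B.~Gr\"unbaum, and G.~C. Shephard.
\newblock Does every type of polyhedron tile three-space?
\newblock {\em Structural Topology}, 8:3--14, 1983.

\bibitem{Delone}
B.~N. Delone.
\newblock Proof of the fundamental theorem in the theory of stereohedra.
\newblock {\em Dokl. Akad. Nauk SSSR}, 138:1270--1272, 1961.

\bibitem{FG}
D.~Frettl\"oh and A.~Glazyrin.
\newblock The lonely vertex problem.
\newblock {\em Beitr\"age Algebra Geom.}, 50:71--79, 2009. arXiv:0710.4870.

\bibitem{GMS}
B.~Gr\"unbaum, P.~Mani-Levitska, and G.~C. Shephard.
\newblock Tiling three-dimensional space with polyhedral tiles of a given isomorphism type.
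\newblock {\em J. London Math. Soc. (2)}, 29:181--191, 1984.

\bibitem{GM}
B.~Gr\"unbaum and T.~S. Motzkin.
\newblock Longest simple paths in polyhedral graphs.
\newblock {\em J. London Math. Soc.}, 37:152--160, 1962.

\bibitem{GS}
B.~Gr\"unbaum and G.~C. Shephard.
\newblock Tilings with congruent tiles.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 3:951--973, 1980.

\bibitem{Hadwiger}
H.~Hadwiger.
\newblock {\em Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}.
\newblock Springer, 1957.

\bibitem{MM}
J.~W. Moon and L.~Moser.
\newblock Simple paths on polyhedra.
\newblock {\em Pacific J. Math.}, 13:629--631, 1963.

\bibitem{Niven}
I.~Niven.
\newblock Convex polygons that cannot tile the plane.
\newblock {\em Amer. Math. Monthly}, 85:785--792, 1978.

\bibitem{PST}
J.~Pach, A.~Suk, and M.~Treml.
\newblock Tangencies between families of disjoint regions in the plane.
\newblock {\em Comput. Geom.}, 45:131--138, 2012.

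\bibitem{PSangle}
M.~A. Perles and G.~C. Shephard.
\newblock Angle sums of convex polytopes.
\newblock {\em Math. Scand.}, 21:199--218, 1967.

\bibitem{PSfacets}
M.~A. Perles and G.~C. Shephard.
\newblock Facets and nonfacets of convex polytopes.
\newblock {\em Acta Math.}, 119:113--145, 1967.

\bibitem{RG}
J.~Richter-Gebert.
\newblock {\em Realization Spaces of Polytopes}, volume 1643 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1996.

\bibitem{Sch84}
E.~Schulte.
\newblock Tiling three-space by combinatorially equivalent convex polytopes.
\newblock {\em Proc. London Math. Soc. (3)}, 49:128--140, 1984.

\bibitem{Sch85}
E.~Schulte.
\newblock The existence of non-tiles and non-facets in three dimensions.
\newblock {\em J. Combin. Theory Ser. A}, 38:75--81, 1985.

\bibitem{Sch10}
E.~Schulte.
\newblock Combinatorial space tiling.
\newblock arXiv:1005.3836, 2010.

\bibitem{Tarasov}
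A.~S. Tarasov.
\newblock Complexity of convex stereohedra.
\newblock {\em Math. Notes}, 61:668--671, 1997.

\bibitem{Ziegler}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}, volume 152 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1995.

\end{thebibliography}

\end{document}
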